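# A short proof of the Dirac-type theorem for Berge pancyclicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailey, Li and Luo found the sharp minimum degree that forces Berge cycles of every length in an $n$-vertex $r$-uniform hypergraph with $3\le r\le\lfloor (n-1)/2\rfloor-2$. They assumed $n\ge70$ for $r\in\{3,4\}$ and $n\ge39$ for $r\ge5$. We give a short proof that treats all these uniformities together and works for $n\ge37$. It uses only bipartite matching theory and the classical theorems of Dirac, Ore and Bondy.

## 1. Introduction

Hypergraphs have no repeated hyperedges. A *Berge cycle* of length $\ell$ consists of distinct vertices $v_1,\dots,v_\ell$ and distinct hyperedges $e_1,\dots,e_\ell$ with $\{v_i,v_{i+1}\}\subseteq e_i$, indices taken modulo $\ell$. The *degree* of a vertex is the number of hyperedges containing it. Throughout,
$$k=\lfloor (n-1)/2\rfloor,\qquad\text{so that}\qquad 2k+1\le n\le 2k+2 .$$

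**Theorem.** *Let $n\ge37$ and $3\le r\le k-2$. Every $r$-uniform hypergraph $\mathcal H$ on $n$ vertices with minimum degree at least $\binom{k}{r-1}+1$ contains Berge cycles of all lengths $2,3,\dots,n$.*

The degree bound is sharp. Two complete $r$-uniform hypergraphs on $k+1$ vertices, disjoint or sharing one vertex, give minimum degree $\binom k{r-1}$ and no Berge cycle of length $n$.

### Previous results

Kostochka, Luo and McCourt [10] proved that this degree condition forces a Berge cycle of length $n$ whenever $3\le r\le k$. Chen, Jin and Wei [5] recently proved a transversal version of that result.

Bailey, Li and Luo [1] proved the Theorem for $n\ge70$ when $r\in\{3,4\}$, and for $n\ge39$ when $r\ge5$. Bailey, Hollars, Li and Luo [2] then treated the complementary range $r\ge k-1$ for large $n$.

To our knowledge, [1] contains the only previous proof for the range $3\le r\le k-2$. It has the following structure.

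- For $r\ge5$, it uses Voss's classification of non-Hamiltonian graphs of minimum degree $k$ into five families, and modifies the graphs of each family to make them Hamiltonian.
- For $r\in\{3,4\}$, it takes the Hamilton cycle from the theorem of [10]. The case $r=3$ needs a further exchange argument.
- In all cases, it uses the theorem that nonbipartite graphs of minimum degree at least $(n+2)/3$ are weakly pancyclic, that is, have cycles of all lengths between their girth and circumference.

### What is new

The contribution of this note is the proof. It uses none of these three results, and it does not classify extremal graphs. Apart from a numerical check in Lemma 1, it makes no distinction between uniformities. The bound on $n$ also improves to $37$.

The main point is that three hyperedges suffice to make *any* graph of minimum degree $k$ Hamiltonian (Lemma 2). One application of Hall's theorem turns this into a Hamilton Berge cycle (Lemma 3). König's theorem then gives either enough edges for Bondy's theorem or a clique on half of the vertices, and both outcomes yield all cycle lengths.

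### Tools

For a graph $G$ and a pair $p$ of vertices, $G+p$ is $G$ with the edge $p$ added if it is absent. An $N$-vertex graph is *pancyclic* if it has cycles of all lengths $3,\dots,N$. We use the following standard facts, in which $G$ has $N\ge3$ vertices.

- **Dirac's theorem** [7]. If $\delta(G)\ge N/2$, then $G$ is Hamiltonian.
- **Ore's lemma** [11, 4]. If $u\ne w$, $d_G(u)+d_G(w)\ge N$, and $G+uw$ is Hamiltonian, then $G$ is Hamiltonian.
- **Bondy's theorem** [3]. If $G$ is Hamiltonian and $e(G)\ge N^2/4$, then $G$ is pancyclic or $G=K_{N/2,N/2}$.
- **Bipartite matchings** [6, Section 2.1]. One side of a bipartite graph can be matched into the other if each of its subsets $A$ has at least $|A|$ neighbours (Hall). A maximum matching and a minimum vertex cover have the same size (König). Augmenting paths turn any matching into a maximum matching in which all previously matched vertices are still matched.

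## 2. The proof

Fix $\mathcal H$ as in the Theorem, with vertex set $V$. Note that $k\ge18$, and put
$$c=r+3 .$$

Call a graph on $V$ *represented* if its edges can be assigned distinct hyperedges of $\mathcal H$ that contain them. A cycle in a represented graph gives a Berge cycle of the same length. We shall find a represented pancyclic graph.

### 2.1 The degree condition

For $v\in V$ and $X\subseteq V\setminus\{v\}$, let $s_v(X)$ be the number of hyperedges that contain $v$ and are not contained in $X\cup\{v\}$.

**Lemma 1.** *If $|X|=k$, then $s_v(X)\ge1$. If $|X|<k$, then*
$$s_v(X)+c|X|\ \ge\ c(k+2).\tag{1}$$
*In particular, every vertex of $\mathcal H$ has degree at least $c(k+2)$.*

*Proof.* With $j=|X|$, we have $s_v(X)\ge\binom k{r-1}+1-\binom j{r-1}$. This proves the first statement. The right side is concave in the integer $j\ge0$, so it suffices to check that this bound gives (1) at $j=k-1$ and at $j=0$. That is, we need
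$$\binom{k-1}{r-2}+1\ge 3c\qquad\text{and}\qquad\binom{k}{r-1}+1\ge c(k+2).$$
For $r=3$ these read $k\ge18$ and $\binom k2+1\ge6(k+2)$, and both hold. For $4\le r\le k-2$ they follow from $c\le k+1$ and
$$\binom{k-1}{r-2}\ge\binom{k-1}2\ge3(k+1),\qquad \binom k{r-1}\ge\binom k3\ge(k+1)(k+2).\qquad\square$$

### 2.2 Three hyperedges suffice

The graph $G$ in the next lemma need not be related to $\mathcal H$.

**Lemma 2.** *For every graph $G$ on $V$ with $\delta(G)\ge k$, there is a represented graph $M$ with at most three edges such that $G\cup M$ is Hamiltonian.*

*Proof.* For each vertex $v$, choose a hyperedge $f_v$ and a pair $p_v$ with $v\in p_v\subseteq f_v$, such that $v$ has degree at least $k+1$ in $G+p_v$. If $d_G(v)=k$, this is possible because $s_v(N_G(v))\ge1$. Otherwise any choice works.

First we find a Hamilton path. Adding to $G$ two new vertices joined to all of $V$ gives a graph of minimum degree at least $k+2\ge(n+2)/2$, which is Hamiltonian by Dirac's theorem. Hence at most two disjoint paths of $G$ cover $V$, and so $G+uw$ has a Hamilton path for some pair $uw$.

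Now add to $G+p_u$ one new vertex joined to all of $V$. The resulting graph becomes Hamiltonian when $uw$ is added, and in it $u$ and $w$ have degree sum at least $(k+2)+(k+1)\ge n+1$. By Ore's lemma it is already Hamiltonian. Thus $G+p_u$ has a Hamilton path $x_1\dots x_n$.

Next we move the ends of this path out of $f_u$. For each neighbour $x_{i+1}$ of $x_1$, the sequence $x_i\dots x_1x_{i+1}\dots x_n$ is also a Hamilton path. This gives at least $k>r$ possible first vertices while the last vertex stays fixed, so one of them lies outside $f_u$. Repeating this at the other end gives a Hamilton path of $G+p_u$ with ends $x,y\notin f_u$. In particular, $f_x\ne f_u$ and $f_y\ne f_u$.

If $f_x=f_y$, take $M=\{p_u,xy\}$, which closes the path. Otherwise take $M=\{p_u,p_x,p_y\}$. Then $x$ and $y$ have degree sum at least $2k+2\ge n$ in $G\cup M$, and Ore's lemma applies. In both cases $M$ is represented. $\square$

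### 2.3 A represented Hamiltonian graph

We now divide the vertices into two kinds. A vertex of the first kind can be joined to a prescribed set of at least $k$ vertices. A vertex of the second kind can be given so many neighbours that, by Ore's lemma, we may treat it as adjacent to every vertex.

**Lemma 3.** *There is a represented Hamiltonian graph $F$ on $V$ with $\delta(F)\ge k$.*

*Proof.* For each $v$, choose a set $X_v\subseteq V\setminus\{v\}$ minimizing $s_v(X_v)+c|X_v|$. Define
$$(Y_v,m_v)=\begin{cases}(X_v,\ 0)&\text{if }|X_v|\ge k,\\ (V\setminus\{v\},\ k-1)&\text{if }|X_v|<k.\end{cases}$$
We claim that
$$\text{every }Z\subseteq Y_v\text{ meets at least }c(|Z|-m_v)\text{ hyperedges containing }v.\tag{2}$$
If $|X_v|\ge k$, the number of such hyperedges is at least $s_v(X_v\setminus Z)-s_v(X_v)$, which is at least $c|Z|$ by minimality. If $|X_v|<k$, the number equals $s_v(X)$, where $X=Y_v\setminus Z$ has size at most $2k+1-|Z|$. Minimality and (1) then give
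$$s_v(X)\ \ge\ s_v(X_v)+c|X_v|-c|X|\ \ge\ c(k+2-|X|)\ \ge\ c(|Z|-k+1).$$
This proves (2).

Let $G$ be the graph obtained by joining each $v$ to all of $Y_v$. Then $\delta(G)\ge k$. Take $M$ from Lemma 2, and reserve the at most three hyperedges representing it.

Give each vertex $v$ its own $m_v$ tokens. Form a bipartite graph with the ordered pairs $(v,y)$, $y\in Y_v$, on one side, and the tokens and unreserved hyperedges on the other. Join $(v,y)$ to the tokens of $v$ and to all unreserved hyperedges containing $\{v,y\}$.

We check Hall's condition for a set $A$ of ordered pairs. Put
$$Z_v=\{y:(v,y)\in A\},\qquad a_v=\max(0,\,|Z_v|-m_v).$$
The set $A$ is adjacent to at least $\sum_v\min(|Z_v|,m_v)=|A|-\sum_va_v$ tokens. By (2), each $v$ with $a_v\ge1$ lies in at least $ca_v-3\ge ra_v$ hyperedges adjacent to $A$. Since every hyperedge has $r$ vertices, $A$ is adjacent to at least $\sum_va_v$ hyperedges. So Hall's condition holds, and all the ordered pairs can be matched.

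Let $F$ consist of $M$ and all edges $vy$ for which $(v,y)$ is matched to a hyperedge. Then $F$ is represented, and each $v$ is adjacent in $F$ to all but at most $m_v$ vertices of $Y_v$. Thus
$$Y_v\subseteq N_F(v)\ \text{ if }|X_v|\ge k,\qquad\qquad d_F(v)\ge n-k\ \text{ if }|X_v|<k.$$
It follows that $\delta(F)\ge k$, and that every edge $vy$ of $G$ missing from $F$ satisfies $d_F(v)+d_F(y)\ge n$.

The graph $F\cup G$ contains $G\cup M$, so it is Hamiltonian. By Ore's lemma, it stays Hamiltonian as we delete the edges outside $F$ one at a time. $\square$

### 2.4 Hamiltonian graphs with a large clique

**Lemma 4.** *An $n$-vertex Hamiltonian graph with minimum degree greater than $n/4+1$ and a clique $K$ of size at least $n/2$ is pancyclic.*

*Proof.* Label the vertices $1,\dots,n$ along a Hamilton cycle, and read labels modulo $n$. Suppose that there is no cycle of length $n-t+1$, where $2\le t\le n-2$. In other words, no cycle omits exactly $t-1$ vertices.

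Then $x$ and $x+t$ are never adjacent, so $K$ and $K+t$ are disjoint. Since $|K|\ge n/2$, it follows that
$$\text{for every }x,\text{ exactly one of }x\text{ and }x+t\text{ lies in }K.\tag{3}$$
Rotate the labels so that $n\in K$ and $1\notin K$. Then $t+1\in K$. No $z\in\{1,\dots,t\}$ lies in $K$, since otherwise the cycle $z,t+1,t+2,\dots,n$ would omit $t-1$ vertices. By (3), the Hamilton cycle therefore consists of blocks of $t$ vertices, alternately outside and inside $K$. The blocks inside $K$ end at $2t,4t,\dots,n$.

There are $n/(2t)\le n/4$ such block ends, so vertex $1$ has a neighbour $y\ge3$ that is not one of them. In each of the three possible cases, the table gives a cycle.

| Case | Cycle | Edge taken from $K$ |
|---|---|---|
| $y\in K$ | $1,\ y,y-1,\dots,t+1,\ y+1,\dots,n$ | $\{t+1,\ y+1\}$ |
| $y\notin K$ and $y>t$ | $1,2,\dots,y-t,\ n,n-1,\dots,y$ | $\{y-t,\ n\}$ |
| $3\le y\le t$ | $1,\ y,y+1,\dots,t+1,\ 2t+3-y,\dots,n$ | $\{t+1,\ 2t+3-y\}$ |

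The first cycle omits $2,\dots,t$. The second omits $y-t+1,\dots,y-1$. The third omits $(y-2)+(t+1-y)$ vertices. So each omits exactly $t-1$ vertices, a contradiction. $\square$

### 2.5 Proof of the Theorem

Each vertex lies in at least $c(k+2)>n$ hyperedges. Two of these share a second vertex, which gives a Berge cycle of length $2$.

For the other lengths, take $F$ from Lemma 3. Its representation is a matching in the bipartite graph that joins each pair of vertices to the hyperedges containing it. Augment this to a maximum matching, and enlarge $F$ to the graph of all matched pairs. Then $F$ is still represented and Hamiltonian, and $\delta(F)\ge k>n/4+1$. We show that $F$ is pancyclic.

By König's theorem, the bipartite graph has a vertex cover consisting of a set $R$ of pairs and a set $\mathcal S$ of hyperedges, with
$$|R|+|\mathcal S|=e(F).$$
The cover has the same size as the matching, so all its members are matched. Hence $R$, viewed as a graph on $V$, is a subgraph of $F$. The covering property says that
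$$\text{every hyperedge outside }\mathcal S\text{ is a clique of }R.\tag{4}$$

The number of hyperedges is at least $nc(k+2)/r>\binom n2\ge|\mathcal S|$. So (4) shows that $F$ contains a triangle. If $e(F)\ge n^2/4$, then $F$ is pancyclic by Bondy's theorem.

Suppose instead that $e(F)<n^2/4$. Write $d_{\mathcal S}(v)$ for the number of members of $\mathcal S$ containing $v$. Then
$$\sum_{v\in V}\Big(d_R(v)+\frac2r\,d_{\mathcal S}(v)\Big)=2e(F)<n(k+1).$$
So some vertex $v$, with $X=N_R(v)$, satisfies
$$|X|+\frac2r\,d_{\mathcal S}(v)<k+1.\tag{5}$$
By (4), $d_{\mathcal S}(v)\ge s_v(X)$. Since $2/r>1/c$, inequalities (1) and (5) rule out $|X|<k$. Hence $|X|=k$ and $d_{\mathcal S}(v)<r/2$.

If two vertices of $X$ were nonadjacent in $R$, then $v$ would lie in at most $\binom k{r-1}-\binom{k-2}{r-3}$ cliques of $R$ of size $r$. By (4) and the degree condition, this would give
$$d_{\mathcal S}(v)\ \ge\ 1+\binom{k-2}{r-3}\ \ge\ 1+\binom{r-2}{r-3}\ =\ r-1\ >\ \frac r2,$$
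a contradiction. Thus $X\cup\{v\}$ is a clique of $F$ of size $k+1\ge n/2$, and $F$ is pancyclic by Lemma 4. $\blacksquare$

## 3. Sources of ideas

Matching hyperedges to pairs, and counting the hyperedges that leave a neighbourhood, are the starting point of [1]; see also [8]. The cover $(R,\mathcal S)$ is a form of the red–blue decomposition of Gerbner, Methuku and Palmer [9]. The path rotations in Lemma 2 are Pósa's [12], and the last step of Lemma 3 is the Bondy–Chvátal closure argument [4]. Hall's theorem with a few reserved hyperedges is also used in [5].

Sets satisfying (3) appear in [2] as self-shift complementary sets. Lemma 4 is an elementary special case of the weak pancyclicity theorem when $\delta\ge(n+2)/3$, and we proved it directly in order to avoid that theorem.
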